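# THE OPTIMAL RATE OF DIMENSION REDUCTION FOR CONDITIONAL DISTRIBUTION FUNCTIONS

Claude

*Autonomous unpublished manuscript*

Suppose the distribution of $Y$ given a random $d$-vector $X$ depends only on $\theta^{\mathrm T}X$, through an unknown link. We determine how accurately $\theta$ can be estimated when the link need not be differentiable, or even continuous. The minimax rate is an explicit functional of the link's $L_2$ modulus of continuity. It is $n^{-1/2}$ when the link has a square-integrable derivative, and is strictly faster otherwise. For a modulus of exact order $h^\alpha$ the rate is $n^{-3/(4\alpha+2)}$ if $\frac14<\alpha\le1$, $n^{-1}(\log n)^{-1/2}$ if $\alpha=\frac14$, and $n^{-2/(4\alpha+1)}$ if $\alpha<\frac14$. One estimator attains all these rates without logarithmic loss, for independent or weakly dependent data, using knowledge of neither the modulus nor the design density. The resulting estimator of the conditional distribution is first-order equivalent to the one based on the true $\theta$. For $\alpha<\frac12$, root-$n$ accuracy would not suffice for this.

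## 1. Introduction

A standard way of forecasting a scalar $Y$ from a $d$-vector $X$, without smoothing in $d$ dimensions, is to use the model

$$P(Y\le y\,|\,X)=F(y\,|\,\theta^{\mathrm T}X),\tag{1.1}$$

in which both the unit vector $\theta$ and the link $F$ are unknown. For independent data whose density has four bounded derivatives, Hall and Yao (2005) proved two things: $\theta$ can be estimated at rate $n^{-1/2}$, and estimating it has no first-order effect on the estimator of $F$. Their theory also allows (1.1) to be only an approximation.

We take (1.1) to be exact, and ask what becomes of these conclusions when $F$ is not smooth in the index. Roughness has two opposing effects. It makes the data more sensitive to $\theta$, but the sensitivity lies in fine features of $F$ that cannot be estimated consistently. We show that the first effect prevails, and find by exactly how much. If the $L_2$ modulus of continuity of $z\mapsto F(\cdot|z)$ is of exact order $h^\alpha$, then the minimax rate for $\theta$ is

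$$r_n\asymp\begin{cases}n^{-3/(4\alpha+2)},&\frac14<\alpha\le1,\\ n^{-1}(\log n)^{-1/2},&\alpha=\frac14,\\ n^{-2/(4\alpha+1)},&0<\alpha<\frac14.\end{cases}\tag{1.2}$$

This is a special case of a formula for general moduli. Thus root-$n$ is the slowest member of a family of rates that extends towards $n^{-2}$.

Root-$n$ estimation with a smooth link has been treated by Härdle, Hall and Ichimura (1993), Hristache, Juditsky and Spokoiny (2001) and Delecroix, Härdle and Hristache (2003), among many others. Under structural conditions on the design, Plan, Vershynin and Yudovina (2017) and Lanteri, Maggioni and Vigogna (2022) obtained that rate without differentiability. Lepski and Serdyukova (2014) estimated rough single-index regression functions optimally, their target being the function rather than the index. Faster rates are familiar when the irregularity has a specified form, as in threshold models [Chan (1993)], or when a rough curve is observed directly [McKeague and Sen (2010)]. The closest precedent we know for (1.2) is Koike's (2016) study of the lag between two noisily observed Brownian motions. There the Gaussian law of the curves is given, and the exponent $\frac34$ appears, as it does in (1.2) when $\alpha=\frac12$.

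Our method borrows three ideas. Smoothing over progressively thinner slabs is due to Hristache, Juditsky and Spokoiny (2001). Unbiased estimation of quadratic functionals, with its transition at smoothness $\frac14$, goes back to Hall and Marron (1987) and Bickel and Ritov (1988). Confining preliminary estimators to a grid is a device of Le Cam. Our two-sided condition on the modulus is an $L_2$ version of the self-similarity condition of Giné and Nickl (2010). The lower bound rests on a general inequality for mixtures of product measures, Lemma 5.4. It plays the role of the bound of Robins et al. (2009), but requires no product structure in the prior.

Section 2 describes the estimator, and Section 3 states the upper bound, the matching lower bound and the consequence for estimating $F$. Examples are given in Section 4 and proofs in Section 5.

## 2. Methodology

**2.1. Motivation.** We observe $(X_i,Y_i)$ for $1\le i\le n$, with $d\ge2$. Let $\nu$ be the standard normal distribution, and write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $\mathcal H=L_2(\nu)$. Regard $\Phi=I(Y\le\cdot)$ and $F(z)=F(\cdot|z)$ as elements of $\mathcal H$, so that $E(\Phi|X)=F(\theta^{\mathrm T}X)$. Since the sign of $\theta$ is not identified, we measure error by $\rho(b,\theta)=\min(|b-\theta|,|b+\theta|)$.

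The following heuristic argument explains the construction. Suppose $F$ varies by about $\omega(h)$ over a distance $h$, and let $b$ be at distance $\delta<h$ from $\theta$. Within a slab of width $h$ perpendicular to $b$, the mean of $\Phi$ changes by about $\omega(h)$ in the direction $b$, and by about $\omega(h)\delta/h$ in the transverse direction. One slab may contain too few data to reveal either change. However, the product of the two changes has the same orientation in every slab. Averaging it over slabs gives a signal of size $\omega(h)^2\delta/h$. When $h$ is small the accompanying noise is of size $(nh^{1/2})^{-1}$. The precision available at scale $h$ is therefore

$$p(h)=n\,\omega(h)^2h^{-1/2}.\tag{2.1}$$

We shall estimate $p(h)$, pool the scales accordingly, and admit finer scales as the estimate of $\theta$ improves.

**2.2. Estimator of $\theta$.** Let $K(u)=\frac{15}{16}(1-u^2)^2I(|u|\le1)$. Take eight blocks of $m=\lfloor n/16\rfloor$ consecutive observations, separated by gaps of length $m$. Write $P_l$ for averaging over block $l$, and $P_n$ for averaging over the full sample. For a unit vector $b$, a bandwidth $h$ and $|t|\le1$, put $Z=b^{\mathrm T}X$, $W=X-Zb$ and

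$$k=\frac1hK\Big(\frac{Z-t}h\Big)I(|W|\le1),\qquad k'=\frac1hK'\Big(\frac{Z-t}h\Big)I(|W|\le1).$$

Let $\bar k$ be the version of $k$ with bandwidth $\bar h=\max(h,n^{-1})$. Define

$$\begin{aligned}\widehat C(t)&=P_1(\bar k)\,P_2(kW\otimes\Phi)-P_1(\bar kW)\otimes P_2(k\Phi),\\ \widehat G_l(t)&=P_l(\bar k)\,P_{l+1}(k'\Phi)-P_l(\bar k\Phi)\,P_{l+1}(k'),\qquad l=3,5,7.\end{aligned}$$

These measure the transverse and longitudinal changes, respectively. The wider window $\bar h$ keeps them stable when most slabs are empty. Put

$$\hat\gamma_h(b)=nh^{1/2}\int_{-1}^1\langle\widehat C,\widehat G_3\rangle\,dt,\qquad \hat p_h(b)=nh^{-1/2}\int_{-1}^1\langle\widehat G_5,\widehat G_7\rangle\,dt.\tag{2.2}$$

Here $\widehat C(t)\in\mathcal H^d$, and the first inner product is taken componentwise, so $\hat\gamma_h(b)$ is a $d$-vector.

Let $\mathcal N(u)$ be a maximal $u$-separated subset of the unit sphere. To obtain a pilot estimator, take $u=n^{-1/(4d)}$ and let $\check b$ maximize

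$$\widehat V(b)=\sum_j\frac{\|P_n(I_j\Phi)\|^2}{P_n(I_j)},\qquad I_j=I\{|X|\le3,\ ju\le b^{\mathrm T}X<(j+1)u\},$$

over $\mathcal N(u)$, with $0/0=0$.

Fix a large constant $L$, and put $\phi_j=L^{-j}/\log n$. Let $b_0$ be the point of $\mathcal N(\phi_1)$ nearest to $\check b$. Let $\mathcal S_j$ be the set of dyadic bandwidths, meaning integer powers of 2, in $[L\phi_j,2L\phi_0]$. Given $b_j$, choose $b_{j+1}$ to minimize the length of

$$T_j(b)=\sum_{h\in\mathcal S_j}\lambda_h\,\hat\gamma_h(b)\tag{2.3}$$

over those $b\in\mathcal N(\phi_{j+2})$ with $|b-b_j|\le2\phi_j$. Our estimator $\hat\theta$ is the first $b_j$ for which $\phi_j\le n^{-2}$. For fixed $d$, the recursion requires $O\{(\log n)^2\}$ evaluations of the statistics (2.2).

**2.3. Empirical weighting of bandwidths.** In (2.3) we take, with $\hat p_h=\hat p_h(b_j)$,

$$\lambda_h=\min(\hat p_h,\ h^{-3}/\hat p_h)\quad\text{if }\hat p_h>0,\qquad\lambda_h=0\quad\text{otherwise}.\tag{2.4}$$

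The first term weights a fine scale by its estimated precision. The second limits the influence of coarse scales, where bias and ordinary sampling error dominate. Pooling, rather than selecting one bandwidth, produces the logarithmic gain in (1.2) at $\alpha=\frac14$.

## 3. Theory

Fix $A\ge1$, $a\in(0,1]$ and a sequence $\beta_m\to0$. We assume that

(3.1) the sequence $(X_i,Y_i)$ is stationary, its $\beta$-mixing coefficients are at most $\beta_m$, and $\operatorname{var}\{\sum_{i\le m}g(X_i,Y_i)\}\le Am\,E\{g(X,Y)^2\}$ for all $m$ and all square-integrable $g$;

(3.2) on the ball $|x|\le3$, $X$ has a density $f$ with $A^{-1}\le f\le A$ and Lipschitz constant at most $A$.

Condition (3.1) holds for independent data, and for absolutely regular sequences with summable maximal correlations. Nothing is required of the design outside the ball.

Define the $L_2$ modulus of continuity

$$\Delta_R(h)=\sup_{|u|\le h}\Big\{\int_{-R}^R\|F(z+u)-F(z)\|^2\,dz\Big\}^{1/2}.$$

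Let $\Omega$ be the set of positive functions $\omega$ on $(0,1]$ such that $\omega(1)=1$ and

$$t^a\le\omega(th)/\omega(h)\le t\qquad\text{for }0<h\le th\le1.\tag{3.3}$$

The upper inequality reflects the subadditivity of moduli of continuity. The lower excludes links that look like white noise over long ranges of scales. Our condition on the link is that

(3.4) model (1.1) holds, and $\Delta_{1/2}(h)\ge\omega(h)/A$ and $\Delta_4(h)\le A\,\omega(h)$ for $0<h\le1$.

Let $\mathcal P(\omega)$ be the class of laws satisfying (3.1), (3.2) and (3.4).

With $p$ as in (2.1), define $h_*$ and $h_n$ by

$$n\,\omega(h_*)^2h_*^{1/2}=1,\qquad n\,\omega(h_n)^2h_n=1.$$

Thus $h_n$ is the usual optimal bandwidth for estimating $F$, and $h_*$ is the finest scale at which variation in $F$ can be detected. We have $n^{-2}\le h_*\le h_n\le n^{-1/3}$. Put $q(h)=\min\{p(h),h^{-3/2}\}$, which equals $p(h)$ exactly when $h\le h_n$, and define

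$$r_n=r_n(\omega)=\Big\{\sum_{h\text{ dyadic},\ h_*\le h\le1}q(h)^2\Big\}^{-1/2}.\tag{3.5}$$

**THEOREM 3.1.** *If $L$ exceeds a constant depending only on $(A,a,d)$, then there is a constant $C$ such that, for all $M\ge10L$,*

$$\limsup_{n\to\infty}\ \sup_{\omega\in\Omega}\ \sup_{P\in\mathcal P(\omega)}P\{\rho(\hat\theta,\theta)>M\,r_n(\omega)\}\le CM^{-1/2}.$$

**THEOREM 3.2.** *If $A$ exceeds a constant depending only on $(a,d)$, then there is a constant $C$ such that, for all $\omega\in\Omega$, $n\ge1$, $\varepsilon>0$ and all estimators $\tilde\theta$,*

$$\inf_{P\in\mathcal P(\omega)}P\{\rho(\tilde\theta,\theta)\le\varepsilon\,r_n(\omega)\}\le C\varepsilon^{1/3}.$$

*This remains true if the data are independent and $X$ is known to be uniform on the ball $|x|\le3$.*

Hence $r_n(\omega)$ is the minimax rate for every $\omega\in\Omega$. Ignorance of $\omega$, ignorance of the design and weak dependence each cost at most a constant factor.

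Retaining a single term of (3.5), or bounding every term using $q(h)\le nh^{-1/2}$, gives

$$n^{-2}/2\le r_n\le C\min(h_*,h_n^{3/2}),\qquad h_n^{3/2}=n^{-1/2}h_n/\omega(h_n).\tag{3.6}$$

By (3.3), $\omega(h)/h$ does not decrease as $h\downarrow0$. If it is unbounded, (3.6) shows that $r_n=o(n^{-1/2})$. If it is bounded, which is the case of a square-integrable derivative, then $q(h)\asymp\min(nh^{3/2},h^{-3/2})$ and $r_n\asymp n^{-1/2}$. For $\omega(h)=h^\alpha$ we have $q(h)=\min(nh^{2\alpha-1/2},h^{-3/2})$. The sum in (3.5) is then dominated by $h\asymp h_n$ if $\alpha>\frac14$, and by $h\asymp h_*$ if $\alpha<\frac14$. If $\alpha=\frac14$, all scales between $n^{-1}$ and $n^{-2/3}$ contribute equally. This proves (1.2).

We turn to the conditional distribution itself. Put

$$\widehat F_b(x)=P_n(J_b\Phi)/P_n(J_b),\qquad J_b=h_n^{-1}K\{b^{\mathrm T}(X-x)/h_n\}\,I(|X|\le3).$$

Let $\bar\theta$ be the point of $\mathcal N(h_n^{5/4})$ nearest to $\hat\theta$.

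**THEOREM 3.3.** *Let $\omega\in\Omega$ and $P\in\mathcal P(\omega)$, let $L$ be as in Theorem 3.1, and let $x$ be uniform on the unit ball and independent of the data. Then*

$$\|\widehat F_\theta(x)-F(\theta^{\mathrm T}x)\|=O_p\{\omega(h_n)\},\qquad\|\widehat F_{\bar\theta}(x)-\widehat F_\theta(x)\|=o_p\{\omega(h_n)\}.$$

For rough links, this conclusion needs more than root-$n$ accuracy. By Lemma 5.1 below, any function of $b^{\mathrm T}X$ has root mean squared error at least $c\,\omega\{\rho(b,\theta)/2\}$ as an approximation to $F(\theta^{\mathrm T}X)$. If $\omega(h)=h^\alpha$ and $\rho(b,\theta)\asymp n^{-1/2}$, this bound is of order $n^{-\alpha/2}$. When $\alpha<\frac12$ that is of larger order than $\omega(h_n)=n^{-\alpha/(2\alpha+1)}$.

## 4. Examples

EXAMPLE 1. If $z\mapsto F(z)$ has a locally square-integrable derivative and is not constant on $[-\frac12,\frac12]$, then (3.4) holds with $\omega(h)=h$ and some $A$. Theorem 3.1 gives root-$n$ consistency under one weak derivative, for dependent data, with no smoothness in $y$.

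EXAMPLE 2. Let $Y=g(\theta^{\mathrm T}X)+\varepsilon$, where $g$ is locally bounded and $\varepsilon$ is independent of $X$ with a bounded, continuous, positive density. Then $\|F(z)-F(z')\|\asymp|g(z)-g(z')|$ on bounded intervals, so (3.4) is a condition on the $L_2$ modulus of $g$. For almost every Brownian path $g$ it holds with $\alpha=\frac12$ and some $A$. The index is then estimable at rate $n^{-3/4}$, although $\omega(h_n)=n^{-1/4}$.

EXAMPLE 3. A piecewise smooth link with a jump in $(-\frac12,\frac12)$ also has $\alpha=\frac12$, so $\hat\theta$ attains $n^{-3/4}$ without being told of the jump. Optimality here is over the class $\mathcal P(\omega)$. A method designed for isolated jumps may do better at these particular links.

## 5. Technical arguments

Positive constants $c,c_0,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $(A,a,d)$. Constants $C_L$ may also depend on $L$. By (3.3), $h\le\omega(h)\le h^a$. The variance bound in (3.1) extends to Hilbert-valued $g$ by summing over coordinates.

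Put $D_h(z)=\int K'(u)F(z+hu)\,du$.

**LEMMA 5.1.** *Assume (3.2) and (3.4). For some $c_0$ and all $h\le c_0$,*

$$\int_{-3/4}^{3/4}\|D_h(z)\|^2dz\ge c\,\omega(h)^2.\tag{5.1}$$

*Moreover, for every unit vector $b\ne\pm\theta$ and every $\mathcal H$-valued function $g$,*

$$E\big\{\|F(\theta^{\mathrm T}X)-g(b^{\mathrm T}X)\|^2I(|X|\le3)\big\}\ge c\,\omega\{\rho(b,\theta)/2\}^2.\tag{5.2}$$

PROOF. The function $F_h(z)=\int K(u)F(z+hu)\,du$ has derivative $-D_h/h$, and is within $A\omega(h)$ of $F$ in $L_2[-1,1]$. Put $M=(3A^2)^{1/a}$. If $Mh\le\frac14$, then

$$3A\,\omega(h)\le\Delta_{1/2}(Mh)\le2A\,\omega(h)+M\Big(\int_{-3/4}^{3/4}\|D_h\|^2\Big)^{1/2}.$$

This gives (5.1).

For (5.2), change the sign of $b$ if necessary and write $\theta=b\cos\psi+e\sin\psi$, where $e$ is a unit vector perpendicular to $b$ and $0<\psi\le\pi/2$. On the event $|X|\le3$, the pair $(b^{\mathrm T}X,e^{\mathrm T}X)$ has density at least $c$ on the disc of radius 2. Compare the points $(z',w)$ and $(z',w+s)$, where the first lies in the unit disc and $|s|\le1$. They share the value $g(z')$. By the triangle inequality and a rotation of coordinates, the left side of (5.2) is at least

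$$c\int_{-1}^1\int_{-3/4}^{3/4}\|F(z+s\sin\psi)-F(z)\|^2\,dz\,ds.$$

Since $\int K'=0$, this is at least a constant multiple of the left side of (5.1) with $h=c_0\sin\psi$. Finally, $\sin\psi\ge\rho(b,\theta)/2$. □

The joint law of the eight blocks is within $7\beta_m$, in total variation, of the law under which they are independent. We therefore treat them as independent. Write $\|\cdot\|_2$ for the $L_2$ norm of a Hilbert-valued function of $t\in[-1,1]$.

In the next two lemmas $b$ is a fixed unit vector, $\delta=|b-\theta|$, and the bandwidths satisfy $\delta\le c_0h$ and $h\le c_0$, with $c_0$ sufficiently small. Put $\kappa=b^{\mathrm T}\theta$ and $v=\theta-\kappa b$. Then $\kappa\ge\frac34$, $\delta/2\le|v|\le\delta$ and $\theta^{\mathrm T}X=\kappa Z+v^{\mathrm T}W$.

**LEMMA 5.2.** *There are a symmetric operator $B_h$ on $b^\perp$, with eigenvalues in $[c,C]$, and a number $\tilde p_h\asymp p(h)$, such that*

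$$E\hat\gamma_h(b)=-p(h)B_hv+O\{p(h)(h^2+\delta^2/h)+h^{1/2}\},\qquad E\hat p_h(b)=\tilde p_h+O(h^{-1}).\tag{5.3}$$

*Also, $\|E\widehat C\|_2+\|E\widehat G_l\|_2\le C\{\omega(h)+n^{-1}\}$.*

PROOF. Let $\mu_0(t)$, $\mu_1(t)$ and $\mu_2(t)$ be the integrals of $f(tb+w)$ against $1$, $w$ and $ww^{\mathrm T}$ over the unit ball of $b^\perp$. By (3.2), $\mu_0\asymp1$, and $\Sigma=\mu_0\mu_2-\mu_1\mu_1^{\mathrm T}$ has eigenvalues in $[c,C]$ on $b^\perp$. Put

$$F_0=\int K(u)F(\kappa t+\kappa hu)\,du,\quad D=D_{\kappa h}(\kappa t),\quad s=\frac1h\int_{-2h}^{2h}\|F(\kappa t+u)-F(\kappa t)\|\,du.$$

Then $s\le C$ and $\|D\|+\|F_0-F(\kappa t)\|\le Cs$. By (3.4) and (5.1), $\|s\|_2\le C\omega(h)$ and $\|D\|_2\asymp\omega(h)$.

Let $\Psi=\Phi-F_0$. On the support of $k$ we have $|X|<3$ and $|\theta^{\mathrm T}X-\kappa t|\le2h$. Hence, in the integrals defining $E(k\Psi)$, $E(kW\otimes\Psi)$ and $E(k'\Psi)$, replacing $f(zb+w)$ by $f(tb+w)$ causes an error $O(hs)$. Now substitute $\kappa z+v^{\mathrm T}w=\kappa t+\kappa hu$. The argument of the kernel becomes $u-v^{\mathrm T}w/(\kappa h)$, and $F$ is evaluated at $\kappa t+\kappa hu$. Expanding the kernel, whose derivative is Lipschitz, we obtain

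$$\begin{aligned}E(k\Psi)&=-(\kappa h)^{-1}(\mu_1^{\mathrm T}v)D+O\{(h+\delta^2/h^2)s\},\\ E(kW\otimes\Psi)&=-(\kappa h)^{-1}(\mu_2v)\otimes D+O\{(h+\delta^2/h^2)s\},\\ E(k'\Psi)&=\mu_0D+O\{(h+\delta/h)s\}.\end{aligned}$$

Furthermore $Ek'=O(h)$, $E\bar k=\mu_0+O(\bar h)$ and $E(\bar kW)=\mu_1+O(\bar h)$, and the last two relations also hold for $k$. The quantity $E(\bar k\Psi)$ is $O(s)$ if $h\ge n^{-1}$, and is $O(1)$ otherwise.

Replacing $\Phi$ by $\Psi$ does not alter $E\widehat G_l$. It does not alter $E\widehat C$ if $h\ge n^{-1}$, and alters it by $O(n^{-1})$ otherwise. Therefore, with remainders measured in $\|\cdot\|_2$,

$$\begin{aligned}E\widehat C&=-(\kappa h)^{-1}(\Sigma v)\otimes D+O\{(h+\delta^2/h^2)\,\omega(h)+n^{-1}\},\\ E\widehat G_l&=\mu_0D+O\{(h+\delta/h)\,\omega(h)+n^{-1}\}.\end{aligned}$$

These imply the last assertion of the lemma. By independence of the blocks they also give the first part of (5.3), with $B_h=\kappa^{-1}\omega(h)^{-2}\int\mu_0\|D\|^2\Sigma\,dt$. For small $c_0$, $\|E\widehat G_l\|_2$ is within $C/n$ of a number in $[c\omega(h),C\omega(h)]$. Squaring gives the second part. □

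**LEMMA 5.3.** *We may write $\hat\gamma_h(b)-E\hat\gamma_h(b)=\ell_h+\chi_h$, where*

$$E|\ell_h|^2\le C\{p(h)h^{3/2}+h\},\qquad|E(\chi_h^{\mathrm T}\chi_{h'})|\le C(h'/h)^{1/2}\quad\text{for }h'\le h.\tag{5.4}$$

*Moreover, $E\{\hat p_h(b)-\tilde p_h\}^2\le C\{p(h)/h+h^{-2}\}$.*

PROOF. Let $\xi_h$ denote $\widehat G_l$, or one of the $d$ components of $\widehat C$, minus its mean. Let $(\cdot,\cdot)$ be the inner product associated with $\|\cdot\|_2$. We claim that, for nonrandom $\varphi$,

$$E\|\xi_h\|_2^2\le C/(nh),\qquad E(\xi_h,\varphi)^2\le C\|\varphi\|_2^2/n.\tag{5.5}$$

It suffices to treat a product $U(t)V(t)$ of independent kernel averages, one scalar and the other $\mathcal H$-valued, with respective bandwidths $\bar h$ and $h$. Write its centered version as $U(V-EV)+(U-EU)EV$. Since $n\bar h\ge1$, both $E\|U(t)\|^2$ and $\|EV(t)\|$ are bounded. The first part of (5.5) now follows from (3.1).

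Given $U$, the quantity $(UV,\varphi)$ is a block average of a function bounded in absolute value by

$$Ch^{-1}\int_{|t|\le1,\ |t-Z|\le h}\|U(t)\|\,\|\varphi(t)\|\,dt\ I(|W|\le1).$$

By the Cauchy–Schwarz inequality and (3.2), this has mean square at most $C\int\|U\|^2\|\varphi\|^2dt$. Apply (3.1) and average over $U$. The term $(U-EU)EV$ is treated in the same way. This proves (5.5).

Let $\zeta_h=\widehat G_3-E\widehat G_3$. A component of $\hat\gamma_h-E\hat\gamma_h$ consists of two terms that are linear in $\xi_h$ or $\zeta_h$, which form $\ell_h$, and the term $nh^{1/2}(\xi_h,\zeta_h)$, which forms $\chi_h$. The bound for $\ell_h$ follows from (5.5) and Lemma 5.2, because $nh\,\omega(h)^2=p(h)h^{3/2}$.

By independence, $E\{(\xi_h,\zeta_h)(\xi_{h'},\zeta_{h'})\}$ is the Hilbert–Schmidt inner product of $E(\xi_h\otimes\xi_{h'})$ and $E(\zeta_h\otimes\zeta_{h'})$. For an orthonormal basis $(\varphi_i)$, (5.5) gives

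$$\|E(\xi_h\otimes\xi_{h'})\|_{\rm HS}^2=\sum_i\|E\{(\xi_h,\varphi_i)\xi_{h'}\}\|_2^2\le\frac Cn\sum_iE(\xi_h,\varphi_i)^2\le\frac C{n^2h},$$

and likewise for $\zeta$. This proves (5.4). The same calculation, applied to $(\widehat G_5,\widehat G_7)$, gives $\operatorname{var}\hat p_h\le C\{p(h)h^{-1/2}+h^{-2}\}$. Combine this with (5.3). □

PROOF OF THEOREM 3.1. There are four stages.

*The pilot estimator.* If $\|y\|\le x$, then $\|y\|^2/x=\sup_{\|g\|\le1}(2\langle g,y\rangle-x\|g\|^2)$, which is Lipschitz in $(x,y)$. There are $O(u^{1-d})$ directions in $\mathcal N(u)$, and $O(u^{-1})$ cells for each. So by (3.1), the population version $V$ of $\widehat V$ satisfies

$$E\max_{b\in\mathcal N(u)}|\widehat V(b)-V(b)|\le Cu^{-d}n^{-1/2}=Cn^{-1/4}.$$

Apart from an additive constant, $-V(b)$ is the minimum of the left side of (5.2) over functions $g$ that are constant on cells. Suppose $|b-\theta|\le u$. On cell $j$ we then have $|\theta^{\mathrm T}X-ju|\le4u$. Taking $g$ there to be the average of $F$ over $[ju-4u,ju+4u]$ shows that the minimum is at most $C\omega(8u)^2$. Hence, by (5.2), $E\rho(\check b,\theta)^2\le C(u^{2a}+n^{-1/4})$. It follows that $\rho(b_0,\theta)\le\phi_0$ with probability tending to 1, uniformly.

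Our conditions are unaffected by replacing $\theta$ and $F(z)$ by $-\theta$ and $F(-z)$. At the cost of doubling the error probabilities below, we may assume $|b_0-\theta|\le\phi_0$.

*The weights.* Fix $j$, and write $\phi=\phi_j$ and $Q^2=\sum q(h)^2$. Sums in this stage and the next are over $\mathcal S_j$. Compute the weights (2.4) at a fixed unit vector within $\phi$ of $\theta$. Lemmas 5.2 and 5.3 apply if $L$, and then $n$, are large. Put

$$e_h=(|\hat p_h-\tilde p_h|-\tilde p_h/2)_+.$$

Then $Ee_h\le C/h$. To see this, apply Lemma 5.3 with $e_h\le(\hat p_h-\tilde p_h)^2/(2\tilde p_h)$ if $p(h)\ge h^{-1}$, and with $e_h\le|\hat p_h-\tilde p_h|$ otherwise. Thus, for any fixed small $\eta>0$, the event

$$\sum e_h\le\eta Q\tag{5.6}$$

fails with probability at most $C/(\eta\phi Q)$. We work on this event, and abbreviate $p(h)$ and $q(h)$ to $p$ and $q$.

Call $h$ *regular* if $e_h\le\tilde p_h/4$. In that case $\hat p_h\asymp p$, so $\lambda_h\asymp q^2/p\le q$. For other $h$ we have $q\le p\le Ce_h$ and $\lambda_h\le7e_h$. In both cases

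$$\lambda_h\le h^{-3/2},\qquad\lambda_h\le C(q+e_h),\qquad\lambda_hp\le C(q+e_h)^2.$$

Irregular bandwidths contribute at most $C\eta^2Q^2$ to $\sum q^2$. Fixing $\eta$ small enough, we deduce that

$$\sum\lambda_hp\asymp Q^2,\qquad\sum\lambda_h^2\le CQ^2.\tag{5.7}$$

We also have

$$\sum\lambda_h\{h^{1/2}+ph^2+(ph^{3/2})^{1/2}\}\le CQ.\tag{5.8}$$

For the first term, use (5.7) and the Cauchy–Schwarz inequality. For the second, note that $\lambda_hph^2\le Cqh^{1/2}$ for regular $h$, and $\lambda_hph^2\le p\le Ce_h$ for other $h$. For the third, if $h\le h_n$ then $ph^{3/2}\le h/h_n$, and the Cauchy–Schwarz inequality applies again. If $h>h_n$, then $\lambda_h(ph^{3/2})^{1/2}\le(\lambda_hp)^{1/2}\le C(q+e_h)$, and the values $q=h^{-3/2}$ form a geometric series with sum $O(Q)$.

*One step of the recursion.* The weights depend only on blocks 5–8. Condition on those blocks, and fix $b$ with $\delta=|b-\theta|\le3\phi$. Since $\delta/h\le3/L$, formulae (5.3), (5.4), (5.7) and (5.8) give

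$$T_j(b)=-Bv+O(Q^2\delta/L)+R(b),\qquad E|R(b)|^2\le CQ^2.$$

Here $B=\sum\lambda_hp(h)B_h$ is symmetric on $b^\perp$, with eigenvalues of exact order $Q^2$. For large $L$, therefore,

$$cQ^2\delta-|R(b)|\le|T_j(b)|\le CQ^2\delta+|R(b)|.\tag{5.9}$$

If $|b_j-\theta|\le\phi$, then $b_j$ and the candidates for $b_{j+1}$ belong to nonrandom sets of at most $C_L$ points, all within $3\phi$ of $\theta$. Take a union bound over these sets. Outside an event of probability at most $C_L/(\phi Q)$, (5.6) holds and $|R(b)|\le Q^2\phi/L^2$ for every candidate. (The term $(\phi Q)^{-2}$ from Chebyshev's inequality is absorbed, since the bound is trivial when $\phi Q\le1$.) Some candidate is within $\phi/L^2$ of $\theta$, so (5.9) yields

$$|b_{j+1}-\theta|\le c^{-1}(C+2)\,\phi/L^2\le\phi_{j+1},$$

provided $L\ge(C+2)/c$.

*Summing the error probabilities.* We claim that if $\phi\ge r_n$, then

$$(\phi Q)^{-1}\le C_L\{\phi^{1/2}+(r_n/\phi)^{1/2}\}.\tag{5.10}$$

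Let $g$ be the least element of $\mathcal S_j$, so that $L\phi\le g\le2L\phi$. If $g\ge h_n$, then $Q\ge g^{-3/2}$ and (5.10) holds. Otherwise put $\tau=gQ\ge g\,p(g)$. For $h<g$ we have $h\,p(h)\le(h/g)^{1/2}\tau$. In particular, if $h_*<g$ then $h_*\ge g/\tau^2$, because $h_*p(h_*)=1$. Consequently

$$\sum_{h\text{ dyadic},\ h_*\le h<g}q(h)^2\le C\tau^2/(h_*g)\le C\tau^4/g^2.$$

Bandwidths above $2L\phi_0$ contribute a geometric series, with sum $O(Q^2)$, to (3.5). Hence $(g/r_n)^2\le C(\tau^2+\tau^4)$. Since $g\ge r_n$, this implies $\tau\ge c(g/r_n)^{1/2}$, proving (5.10).

Let $J$ be the largest integer with $\phi_J\ge Mr_n/(5L)$. By (3.6), $J\ge0$ for large $n$, and the recursion reaches $b_J$. Summing (5.10) over $j<J$ shows that $|b_J-\theta|\le\phi_J$ with probability at least $1-C_LM^{-1/2}-o(1)$, uniformly. Later steps move the estimator by at most $4\phi_J$ in total, and $5\phi_J<Mr_n$. □

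The lower bound requires a comparison of two mixtures. The next lemma reduces it to a calculation involving one observation.

**LEMMA 5.4.** *Let $(f_0,f_1)$ be any random pair of probability densities with respect to a $\sigma$-finite measure. Given the pair, let $\mathcal D$ consist of $2n$ independent observations from each density, and put $\bar f_i=E(f_i|\mathcal D)$. Then the total variation distance between the mixtures $E(f_0^{\otimes n})$ and $E(f_1^{\otimes n})$ is at most*

$$\pi\Big\{\frac n2\,E\int\big(\bar f_0^{1/2}-\bar f_1^{1/2}\big)^2\Big\}^{1/2}.$$

PROOF. Both mixtures are exchangeable, so it suffices to consider symmetric statistics $T$ with values in $[0,1]$. Put $f_t=(1-t)f_0+tf_1$, define $\bar f_t$ similarly, and let $\mu(t)=E\int Tf_t^{\otimes n}$. Then

$$\mu'(t)=nE\int T_t\,(f_1-f_0),$$

where $T_t(o)$ is the integral of $T(o,\cdot)$ against $f_t^{\otimes(n-1)}$.

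Fix $0<t<1$ and put $N=2n-2$. Using $\mathcal D$ and independent coin tosses, construct $O_0,\ldots,O_N$ that are, given the pair, independent with density $f_t$. Let $g(o)$ be the average of $T(o,O_S)-T(O_0,O_S)$ over subsets $S\subseteq\{1,\ldots,N\}$ of size $n-1$. Given the pair, the mean of $g(o)$ equals $T_t(o)$ minus a constant. Since $g$ depends only on $\mathcal D$ and the coins,

$$\mu'(t)=nE\int g\,(\bar f_1-\bar f_0),\qquad E\int g^2\bar f_t=E\int g^2f_t.\tag{5.11}$$

Condition on the pair. Let $\sigma_k^2$ be the variance of the kernel of order $k$ in the Hoeffding (1948) decomposition of $T$ under $f_t$, so that $\sum_{k\ge1}\binom nk\sigma_k^2\le\frac14$. A given set of $k-1$ indices is contained in a proportion

$$w_k=\binom{n-1}{k-1}\Big/\binom N{k-1}\le2^{1-k}$$

of the sets $S$. By orthogonality, the conditional mean of $\int g^2f_t$ is

$$2\sum_k\binom N{k-1}w_k^2\sigma_k^2=\frac2n\sum_kk\,w_k\binom nk\sigma_k^2\le\frac1{2n}.$$

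Also, $(\bar f_1-\bar f_0)^2/\bar f_t\le(\bar f_1^{1/2}-\bar f_0^{1/2})^2/\{t(1-t)\}$. Apply the Cauchy–Schwarz inequality to (5.11) and integrate, using $\int_0^1\{t(1-t)\}^{-1/2}dt=\pi$. □

PROOF OF THEOREM 3.2. Let $(\psi_{jk})$ be an orthonormal basis of $L_2(\mathbb R)$ generated by a compactly supported $C^2$ wavelet. If $g=\sum\beta_{jk}\psi_{jk}$, then $\int(g')^2\asymp\sum4^j\beta_{jk}^2$ [Meyer (1992)]. Minimizing coefficient by coefficient, and using Plancherel's theorem, we obtain

$$\sum_{j,k}\min(1,4^jh^2)\beta_{jk}^2\asymp\inf_{g_1}\Big\{\int(g-g_1)^2+h^2\!\int(g_1')^2\Big\}\asymp\sup_{|u|\le h}\int\{g(z+u)-g(z)\}^2dz.\tag{5.12}$$

Indeed, the last two expressions are both comparable to $\int\min(1,h^2\tau^2)|\hat g(\tau)|^2d\tau$.

Choose $j_0\ge2$ so that, for every $j\ge j_0$, there are $N_j\asymp2^j$ wavelets of level $j$ supported in $[-\frac14,\frac14]$. Put $G_j=4^j\omega(2^{-j})^2$ for $j\ge j_0$, and $G_{j_0-1}=0$. Let $t_j=4^{-j}(G_j-G_{j-1})$. By (3.3), $0\le t_j\le\omega(2^{-j})^2$. Using only the wavelets just mentioned, and independent random signs $\epsilon_{jk}$, define

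$$g=c_1\sum_{j\ge j_0}\sum_k(t_j/N_j)^{1/2}\epsilon_{jk}\psi_{jk}.$$

Since $\sum_j\omega(2^{-j})\le C$, we can choose $c_1=c_1(a)$ so that $|g|\le\frac14$. For $h=2^{-J}$ with $J\ge j_0$, the sum $\sum_j\min(1,4^jh^2)t_j$ equals $\omega(h)^2+\sum_{j>J}t_j$, which by (3.3) is of exact order $\omega(h)^2$.

Let the data be independent, with $X$ uniform on $|x|\le3$, $Y\in\{0,1\}$ and $P(Y=1|X)=\frac12+g(\theta^{\mathrm T}X)$. Then $\|F(z)-F(z')\|$ is a fixed multiple of $|g(z)-g(z')|$. By (5.12), every choice of signs gives a law in $\mathcal P(\omega)$ if $A$ is large. Write $M_\theta$ for the law of the sample, averaged over the signs.

Let $\theta_0$ and $\theta_1$ be joined by an arc of length at most $\delta\le r_n$, and apply Lemma 5.4. The densities $\bar f_0,\bar f_1$ correspond to the common link $\frac12+\bar g$, where $\bar g=E(g|\mathcal D)$. Their squared Hellinger distance is at most $C\int\{\bar g(\theta_0^{\mathrm T}x)-\bar g(\theta_1^{\mathrm T}x)\}^2f(x)\,dx$. Write $\bar g=(\bar g-g_1)+g_1$, and integrate the derivative of $g_1(\theta^{\mathrm T}x)$ along the arc. Every one-dimensional projection of $X$ has a bounded density, so the squared distance is at most a constant multiple of the middle expression in (5.12), evaluated at $\bar g$ with $h=\delta$.

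Put $\bar\epsilon_{jk}=E(\epsilon_{jk}|\mathcal D)$. Conditioning additionally on all the other signs can only increase $E\bar\epsilon_{jk}^2$. Given those signs, let $p_+$ and $p_-$ be the two possible densities of $\mathcal D$. The mean square of the conditional expectation is then

$$\int\frac{(p_+-p_-)^2}{2(p_++p_-)}\le\int(p_+^{1/2}-p_-^{1/2})^2\le Cnt_j2^{-j},$$

by subadditivity of squared Hellinger distance. Thus the squared total variation distance between $M_{\theta_0}$ and $M_{\theta_1}$ is at most

$$C\sum_{j\ge j_0}\min(1,4^j\delta^2)\,nt_j\min(1,nt_j2^{-j}).\tag{5.13}$$

Put $h=2^{-j}$. The terms with $h\ge h_n$ total at most

$$n\delta^2\sum_{h\ge h_n}4^jt_j\le n\delta^2\omega(h_n)^2/h_n^2=\delta^2h_n^{-3}.$$

Each remaining term is at most $\min(1,\delta^2/h^2)\,h^2p(h)^2$. Those with $h_*\le h<h_n$ therefore total at most $\delta^2/r_n^2$. For $h<h_*$ we have $h^2p(h)^2\le h/h_*$, so those terms total at most $C\delta/h_*$. In view of (3.6), (5.13) is at most $C\delta/r_n$.

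We may assume that $\varepsilon$ is small. Place $N=\lceil\varepsilon^{-1/3}\rceil$ points $\theta_i$ on a great circle, at spacing $4\varepsilon r_n$. The events $\{\rho(\tilde\theta,\theta_i)\le\varepsilon r_n\}$ are disjoint, and the laws $M_{\theta_i}$ are within $C\varepsilon^{1/3}$ of one another. So for some $i$, the $i$th event has $M_{\theta_i}$-probability at most $N^{-1}+C\varepsilon^{1/3}$. The same bound then holds for at least one choice of signs. □

PROOF OF THEOREM 3.3. Write $h=h_n$, $\Psi=\Phi-F(\theta^{\mathrm T}x)$ and

$$J=h^{-1}I\{|\theta^{\mathrm T}(X-x)|\le2h,\ |X|\le3\}.$$

Let $J'$ be any fixed function of $(X,x)$ with $|J'|\le J$. Given $x$, the mean of $J'\Psi$ has norm at most

$$Ch^{-1}\int_{-2h}^{2h}\|F(\theta^{\mathrm T}x+u)-F(\theta^{\mathrm T}x)\|\,du.$$

Averaging over $x$, and using (3.1) and (3.4), we find that

$$E\|P_n(J'\Psi)\|^2\le C\{\omega(h)^2+(nh)^{-1}\}=2C\omega(h)^2.\tag{5.14}$$

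Since $nh\to\infty$, we have $P_n(J)=O_p(1)$, and $P_n(J_\theta)\ge c$ with probability tending to 1. Together with (5.14), this proves the first assertion.

By Theorem 3.1 and (3.6), with probability tending to 1, $\bar\theta$ is one of the boundedly many points of $\mathcal N(h^{5/4})$ within $2h^{5/4}$ of $\pm\theta$. For each such point $b$ we have $|J_b-J_\theta|\le Ch^{1/4}J$. Hence

$$P_n(J_b-J_\theta)=O_p(h^{1/4}),\qquad P_n\{(J_b-J_\theta)\Psi\}=O_p\{h^{1/4}\omega(h)\}.$$

The second assertion follows, because $\widehat F_b(x)-F(\theta^{\mathrm T}x)=P_n(J_b\Psi)/P_n(J_b)$. □
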